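\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cV}{\mathcal V}

\title{Nonexistence of strongly regular graphs via\\
a quadratic inequality for local eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof, checkable by hand, of the theorem of Liao and Yu
that the parameter sets $(351,140,73,44)$, $(550,162,75,36)$,
$(703,182,81,35)$ and $(1344,221,88,26)$ admit no strongly regular graph.
One orthogonal projection in the space of symmetric matrices produces
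a quadratic polynomial that is nonnegative at $n-1$ shifted eigenvalues
of a local graph, and nonzero at no more than $n(n+1)/2-v$ of them.
Here $v$ is the number of vertices and $n$ is the dimension of the
spherical embedding. The first three cases fail because the polynomial
has the wrong kind of roots. In the fourth, four independent vertices
force more large eigenvalues than a trace identity allows.
\end{abstract}

\section{Introduction}
A graph on $v$ vertices is strongly regular with parameters
$(v,k,\lambda,\mu)$ if every vertex has $k$ neighbors and two distinct
vertices share $\lambda$ or $\mu$ neighbors according as they are
adjacent or not. Many parameter sets pass the standard feasibility
tests~\cite{BVM} although no graph is known. Koolen and
Gebremichel~\cite[Table~1]{KG} singled out twelve such sets with
smallest eigenvalue $-3$.

A nonprincipal eigenspace of dimension $n$ represents the vertices as
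a spherical two-distance set in $\R^n$. The classical dimension counts
of Delsarte, Goethals and Seidel~\cite{DGS} and Musin~\cite{MusinTwo}
bound the size of such a set by $n(n+3)/2$, and by $n(n+1)/2$ when the
two inner products have nonnegative sum. These bounds can come close
without giving a contradiction. For $(550,162,75,36)$ one has $n=33$,
and the second bound holds with $11$ to spare. Liao and
Yu~\cite[Theorem~1]{LY} settled this case and three others.

\begin{theorem}\label{thm:main}
None of
\[
\begin{gathered}
(351,140,73,44),\qquad (550,162,75,36),\\
(703,182,81,35),\qquad (1344,221,88,26)
\end{gathered}
\]
is the parameter set of a strongly regular graph or of the complement
of one.
\end{theorem}

We know of two earlier proofs, and both rest on certificates found by
semidefinite programming. In~\cite{LY}, each of the four six-point
certificates has $114$ matrix blocks and is checked by computer against
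$208$ inequalities; five points suffice for $v=550$ and $703$.
Liao, Wang, Yu and Cai~\cite{LWYC} add the counting identities of a
strongly regular graph. Their certificates are rational identities in
the counts of the $52$ graphs on at most five vertices for
$v=550,703,1344$, and of the $208$ graphs on at most six vertices for
$v=351$. Both papers contain further results that we do not reprove:
the first bounds arbitrary two-distance sets with the given inner
products, and the second excludes six more parameter sets.

The proof below uses elementary linear algebra. It needs no
certificate, no Gegenbauer polynomials and no enumeration of subgraphs.
Its main step, Proposition~\ref{prop:quadratic}, shows that an explicit
quadratic polynomial in an operator attached to one vertex is positive
semidefinite, and that its rank is at most the slack $n(n+1)/2-v$.
The rank bound excludes three cases, and positivity excludes the fourth.

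Several ingredients have earlier sources. Projecting a symmetric matrix
onto the span of the rank-one matrices of a point set is the method
of Balla~\cite{Balla} for equiangular lines. The study of local
eigenvalues through the embedding goes back to Cameron, Goethals and
Seidel~\cite{CGS}. Our quadratic plays the role that the quartic
Terwilliger polynomial plays for $Q$-polynomial distance-regular graphs
of diameter at least three; see Gavrilyuk and Koolen~\cite{GK}.
Lemma~\ref{lem:four} uses the familiar inclusion--exclusion count for
independent sets in a local graph, much as in~\cite[Section~4]{KG}.
We prove everything that we use from these sources.

Section~\ref{sec:prelim} sets up the embedding and the local
eigenvalues. Section~\ref{sec:quadratic} derives the quadratic
inequality, and Section~\ref{sec:application} applies it to the four
parameter sets. Throughout, $\one$ and $J$ are the all-ones vector and
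matrix of the appropriate size, and $\sim$ denotes adjacency.

\section{Preliminaries on the embedding and the local graph}\label{sec:prelim}
In this section and the next, $\Gamma$ is a strongly regular graph with
parameters $(v,k,\lambda,\mu)$ whose adjacency matrix $A$ has
eigenvalues $k>r>-3$, with multiplicities $1$, $n$ and $v-n-1$. Put
\[
 \rho=r+3,\qquad c=\frac{k+3}{v},\qquad
 \beta=1-2c,\qquad \theta=6+\beta\rho.
\]
We assume that $n\le k$ and $c<1/2$, as is the case in all four
applications. In particular, $\beta$ and $\theta$ are positive.

\subsection{The spherical embedding}
The matrix $G=A+3I-cJ$ acts as $\rho$ on the $r$-eigenspace and as zero
on the other two eigenspaces. Hence $G=P^TP$, where the $n$ rows of $P$
are an orthogonal basis of the $r$-eigenspace, each of squared length
$\rho$. The columns $p_y\in\R^n$ of $P$ are indexed by the vertices, and
\begin{equation}\label{eq:inner}
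 p_y\cdot p_z=G_{yz}=
 \begin{cases}
 3-c,&y=z,\\
 1-c,&y\sim z,\\
 -c,&\text{otherwise}.
 \end{cases}
\end{equation}
The relations $P\one=0$, $PP^T=\rho I$ and $PA=rP$ say that
\begin{equation}\label{eq:sums}
 \sum_y p_y=0,\qquad \sum_y p_yp_y^T=\rho I,\qquad
 \sum_{y\sim x}p_y=rp_x\quad\text{for every vertex }x.
\end{equation}

\subsection{The eigenvalues of a local graph}
Fix a vertex $x$. The \emph{local graph} $\Delta$ is the subgraph
induced on the $k$ neighbors of $x$; it is regular of degree $\lambda$.
Let $B$ be its adjacency matrix, and put
\[
 M=B+3I,\qquad L=\sum_{y\sim x}p_yp_y^T.
\]
The matrix $L$ is positive semidefinite, and $Lp_x=(1-c)rp_x$
by~\eqref{eq:inner} and~\eqref{eq:sums}. Thus $L$ preserves the
hyperplane $U=p_x^\perp$. Let $\sigma_1,\ldots,\sigma_{n-1}\ge0$ be
its eigenvalues on $U$, listed with multiplicity.

\begin{lemma}\label{lem:local}
The eigenvalues of $M$ are $\lambda+3,\sigma_1,\ldots,\sigma_{n-1}$
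together with $k-n$ zeros. In particular, each $\sigma_i$ is an
algebraic integer, and
\begin{equation}\label{eq:traces}
 \sum_i\sigma_i=3k-(\lambda+3),\qquad
 \sum_i\sigma_i^2=k(\lambda+9)-(\lambda+3)^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $N$ be the $n\times k$ matrix with columns $p_y$ for $y\sim x$.
Then $NN^T=L$ and $N^TN=M-cJ$. So the eigenvalues of $M-cJ$ are
$(1-c)r,\sigma_1,\ldots,\sigma_{n-1}$ together with $k-n$ zeros.
The first has eigenvector $\one$, because
$N^TN\one=rN^Tp_x=(1-c)r\one$. Adding $cJ$ changes only this
eigenvalue, and $M\one=(\lambda+3)\one$. Finally, $M$ is an integer
matrix with $\tr M=3k$ and $\tr M^2=k(\lambda+9)$.
\end{proof}

\section{Reduction to a quadratic inequality}\label{sec:quadratic}
We work in the space of real symmetric $n\times n$ matrices, with
inner product $\langle S,T\rangle=\tr(ST)$. We first find a formula
for the distance from a matrix to the span $\cV$ of the matrices
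$p_yp_y^T$. We then apply it to the symmetric product of $p_x$ with a
vector of $U$.

\subsection{The distance formula}
The Gram matrix $K$ of the $p_yp_y^T$ has entries $K_{yz}=(G_{yz})^2$.
By~\eqref{eq:inner}, the product $(G_{yz}+c)(G_{yz}+c-1)$ is $6$ if
$y=z$ and $0$ otherwise. Expanding it gives
\[
 K=6I+\beta G+c(1-c)J.
\]
This matrix is positive definite. Hence $\dim\cV=v$, and the
orthogonal complement $\cV^\perp$ has dimension
\[
 e=\frac{n(n+1)}2-v.
\]
Since $G^2=\rho G$ and $JG=0$, multiplication by $K$ confirms that
\[
 K^{-1}h=\frac16\Bigl(h-\frac\beta\theta Gh\Bigr)
 \qquad\text{whenever }h\cdot\one=0.
\]
For a symmetric matrix $S$, let $S^\perp$ be its component in
$\cV^\perp$, and put $h_y=\langle S,p_yp_y^T\rangle=p_y^TSp_y$.
The component of $S$ in $\cV$ is $\sum_y(K^{-1}h)_y\,p_yp_y^T$, which
has squared norm $h^TK^{-1}h$. Also $h^TGh=\|Ph\|^2$.
If $h\cdot\one=0$, Pythagoras' theorem therefore gives
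\begin{equation}\label{eq:distance}
 6\|S^\perp\|^2=6\|S\|^2-\|h\|^2+\frac\beta\theta\|Ph\|^2.
\end{equation}

\subsection{The inequality and the rank bound}
Define the polynomial
\begin{equation}\label{eq:q}
 q(t)=(t-c\rho)^2-\theta t+\theta\,\frac{9-3c-c^2\rho}{\beta}.
\end{equation}
Its coefficient of $t$ is $-(2c\rho+\theta)=-(r+9)$.

\begin{proposition}\label{prop:quadratic}
We have $q(\sigma_i)\ge0$ for every $i$, and $q(\sigma_i)\ne0$ for at
most $e$ indices $i$.
\end{proposition}
\begin{proof}
For $u\in U$, take $S=S_u=\frac12(p_xu^T+up_x^T)$. Since $u\cdot p_x=0$,
\[
 6\|S_u\|^2=(9-3c)\|u\|^2,\qquad
 h_y=(p_x\cdot p_y)(u\cdot p_y)=(A_{xy}-c)(u\cdot p_y).
\]
The last equality holds also for $y=x$, where both sides vanish.
From~\eqref{eq:sums} and the identity $(A_{xy}-c)^2=\beta A_{xy}+c^2$
we obtain
\[
 h\cdot\one=r\,u\cdot p_x=0,\qquad
 \|h\|^2=\beta\,u^TLu+c^2\rho\|u\|^2,\qquad
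 Ph=(L-c\rho I)u.
\]
Thus~\eqref{eq:distance} applies, and
\begin{align*}
 6\|S_u^\perp\|^2
 &=(9-3c-c^2\rho)\|u\|^2-\beta\,u^TLu
   +\frac\beta\theta\|(L-c\rho I)u\|^2\\
 &=\frac\beta\theta\,u^Tq(L)u.
\end{align*}
The map $u\mapsto S_u^\perp$ is linear, and its target $\cV^\perp$ has
dimension $e$. So the quadratic form $u^Tq(L)u$ on $U$ is positive
semidefinite and has rank at most $e$. Its eigenvalues are
$q(\sigma_1),\ldots,q(\sigma_{n-1})$.
\end{proof}

\section{Applications to strongly regular graphs}\label{sec:application}
We compute $q$ for the four parameter sets, prove one counting lemma
for the largest of them, and then deduce Theorem~\ref{thm:main}.

\subsection{From graph parameters to the polynomial}
The relation $A^2=(k-\mu)I+(\lambda-\mu)A+\mu J$ shows that the
eigenvalues of $A$ on $\one^\perp$ are roots of
$z^2-(\lambda-\mu)z-(k-\mu)$. In each of our cases this polynomial is
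$(z-r)(z+3)$ with $r=\lambda-\mu+3$, and $\tr A=0$ gives
$n=(3v-k-3)/(r+3)$. Table~\ref{tab:data} lists the resulting data.
Every row has $n\le k$ and $c<1/2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lrrrrl@{}}
\toprule
Parameters & $r$ & $n$ & $c$ & $e$ & $q(t)$\\
\midrule
$(351,140,73,44)$ & $32$ & $26$ & $11/27$ & $0$ & $t^2-41t+336$\\
$(550,162,75,36)$ & $42$ & $33$ & $3/10$ & $11$ & $t^2-51t+1701/4$\\
$(703,182,81,35)$ & $49$ & $37$ & $5/19$ & $0$ & $t^2-58t+1456/3$\\
$(1344,221,88,26)$ & $65$ & $56$ & $1/6$ & $252$ & $t^2-74t+1275/2$\\
\bottomrule
\end{tabular}
\caption{The slack $e$ and the polynomial $q$ for the four parameter sets.}
\label{tab:data}
\end{table}

In the order of the table, the constant terms given by~\eqref{eq:q} are
\begin{align*}
 \Bigl(\frac{385}{27}\Bigr)^2+\frac{337}{27}\cdot\frac{287}{27}&=336,&
 \Bigl(\frac{27}{2}\Bigr)^2+24\cdot\frac{81}{8}&=\frac{1701}{4},\\
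 \Bigl(\frac{260}{19}\Bigr)^2+\frac{582}{19}\cdot\frac{1664}{171}
   &=\frac{1456}{3},&
 \Bigl(\frac{34}{3}\Bigr)^2+\frac{154}{3}\cdot\frac{119}{12}
   &=\frac{1275}{2}.
\end{align*}

\subsection{Four independent vertices in the largest case}
\begin{lemma}\label{lem:four}
If $\Gamma$ has parameters $(1344,221,88,26)$, then $\Delta$ contains
four pairwise nonadjacent vertices.
\end{lemma}
\begin{proof}
The graph $\Delta$ has $221$ vertices, and each of its closed
neighborhoods has $89$. For distinct nonadjacent vertices $y,z$ of
$\Delta$, let $m(y,z)$ be the number of their common neighbors in
$\Delta$. Let $W(y,z)$ be the set of vertices of $\Delta$ outside both
closed neighborhoods. Then
\[
 |W(y,z)|=221-2\cdot89+m(y,z)=43+m(y,z).
\]
This is positive and $\Delta$ is not complete, so $\Delta$ has three
pairwise nonadjacent vertices $y_1,y_2,y_3$. Inclusion--exclusion for
their closed neighborhoods gives
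\[
 m(y_1,y_2)+m(y_1,y_3)+m(y_2,y_3)\ge3\cdot89-221=46.
\]
We may therefore assume that $m(y_1,y_2)\ge16$, so that
$|W(y_1,y_2)|\ge59$.

The vectors $p_y$ of a clique have the nonsingular Gram matrix
$2I+\frac56J$, so a clique has at most $n=56$ vertices. Hence
$W(y_1,y_2)$ contains two nonadjacent vertices. Together with $y_1$
and $y_2$, they form the required set.
\end{proof}

\subsection{The graph exclusions}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The complement of a strongly regular graph is strongly regular, so it
is enough to exclude the four rows of Table~\ref{tab:data}.

\medskip\noindent\emph{The cases $v=550$ and $v=703$.}
Here $e<n-1$, so by Proposition~\ref{prop:quadratic} some $\sigma_i$
is a root of $q$. This means, respectively, that
\[
 \sigma_i(51-\sigma_i)=\frac{1701}4\qquad\text{or}\qquad
 \sigma_i(58-\sigma_i)=\frac{1456}3.
\]
The left sides are algebraic integers by Lemma~\ref{lem:local}, and
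the right sides are not.

\medskip\noindent\emph{The case $v=351$.}
Here $e=0$, so each of $\sigma_1,\ldots,\sigma_{25}$ is one of the
roots $(41\pm\sqrt{337})/2$ of $q$. A sum of an odd number of these
roots is irrational, whereas $\sum_i\sigma_i=344$ by~\eqref{eq:traces}.

\medskip\noindent\emph{The case $v=1344$.}
Here $q(t)=(t-10)(t-64)-\frac52$ is negative on $[10,64]$.
By Proposition~\ref{prop:quadratic}, every $\sigma_i$ greater than
$10$ is greater than $64$. By~\eqref{eq:traces}, we have
$\sum_i\sigma_i=572$ and $\sum_i\sigma_i^2=13156$, so
\[
 \sum_{i=1}^{55}(\sigma_i-10)^2=13156-20\cdot572+55\cdot100
 =7216<8748=3\cdot54^2.
\]
Thus at most two of the $\sigma_i$ exceed $10$. By
Lemma~\ref{lem:local}, the eigenvalues of $M$ are nonnegative and at
most three of them, counted with multiplicity, exceed $10$. Consequently
\[
 F=M(M-10I)=B^2-4B-21I
\]
has at most three positive eigenvalues.

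Let $F_0$ be the principal submatrix of $F$ on the four vertices of
Lemma~\ref{lem:four}. Its diagonal entries are $88-21=67$. Each
off-diagonal entry counts the common neighbors in $\Delta$ of two
nonadjacent vertices. It lies between $0$ and $25$, because $x$ is one
of their $26$ common neighbors in $\Gamma$. Each row of $F_0-10J$
therefore has diagonal entry $57$ and three other entries of absolute
value at most $15$. By strict diagonal dominance, $F_0-10J$ is positive
definite, and hence so is $F_0$. Then $F$ is positive definite on a
four-dimensional subspace, so it has at least four positive
eigenvalues. This contradiction completes the proof.
\end{proof}

\begin{remark}
When $e=0$, Proposition~\ref{prop:quadratic} predicts
$\sum_iq(\sigma_i)=0$. The traces~\eqref{eq:traces} give a separate
check of the two rows of Table~\ref{tab:data} with $e=0$:
\[
 5704-41\cdot344+25\cdot336=0,\qquad
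 9324-58\cdot462+36\cdot\frac{1456}3=0.
\]
\end{remark}

\end{document}
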